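\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\lra}{\longrightarrow}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\sgr}{{\mathfrak S}}
\newcommand{\id}{{\rm id}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{{\rm tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\baselineskip = 5mm

\title[Codimension two cycles on fibered threefolds]
{\bf A short proof of representability for codimension two cycles on
threefolds fibered over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Let $X$ be a non-singular projective threefold over an
algebraically closed field, birational to a family of surfaces over a
curve. Guletski\u\i\ proved that $A^2(X)$, with rational coefficients,
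is weakly representable when the geometric generic fiber has
finite-dimensional motive, trivial $H^1$ and algebraic $H^2$. We give a
short proof, valid in every characteristic and for every birational
equivalence. One application of the projection formula shows that $CH^2$
of a dense open subset of the family vanishes over every field. This
subset can be taken inside $X$, and then $A^2(X)$ comes from the Picard
variety of its resolved boundary. Finite-dimensionality is used directly
from its definition, without the nilpotence theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Fix an algebraically closed field $k$ and a prime $l$ invertible in $k$.
All Chow groups in this paper have coefficients in $\QQ$. For a
non-singular projective variety $X$ over $k$, the space
$A^i(X)\subset CH^i(X)$ of algebraically trivial classes is spanned by
the elements $w_*(\alpha)$, where $\Gamma$ is a connected non-singular
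projective curve, $w\in CH^i(\Gamma\times X)$, and $\alpha$ is a
zero-cycle of degree zero on $\Gamma$. One calls $A^i(X)$ {\it (weakly)
representable} if a single curve and a single correspondence are enough,
that is, if $A^i(X)=z_*A^1(Y)$ for one such curve $Y$ and one
$z\in CH^i(Y\times X)$. This always holds for divisors, and it fails for
zero-cycles on complex surfaces with $p_g>0$, \cite{Mumford}. For complex
surfaces with $p_g=0$ it is equivalent to finite-dimensionality of the
motive in Kimura's sense, \cite{Kimura}, \cite{GP}. In \cite{Gu},
Guletski\u\i\ applied finite-dimensionality to codimension two cycles on
threefolds. Our purpose is to give a simpler proof of his theorem.

By a {\it fibration} we mean a proper surjective morphism $f:X'\to C$
from an integral threefold to an integral curve over $k$ whose geometric
generic fiber $X'_{\bar\eta}$ is a non-singular projective surface. Here
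$\eta=\Spec(K)$, $K=k(C)$ and $\bar\eta=\Spec(\bar K)$. The condition on
the fiber is what gives a meaning to its Chow motive. As in \cite{Gu}, we
take this fiber to be connected; Remark \ref{conn} covers the other case.

\begin{theorem}
\label{main}
Let $f:X'\to C$ be a fibration, put $S=X'_{\bar\eta}$, and suppose that

\begin{itemize}
\item[{\it (i)}] $S$ has finite-dimensional Chow motive $M(S)$;
\item[{\it (ii)}] $H^1_{et}(S,\QQ_l)=0$;
\item[{\it (iii)}] the classes of divisors span $H^2_{et}(S,\QQ_l(1))$.
\end{itemize}

\noindent Then $A^2(X)$ is representable for every non-singular
projective threefold $X$ over $k$ birational to $X'$.
\end{theorem}

This is \cite[Theorem 1]{Gu}, except that there the birational map must
factor into blow-ups and blow-downs with non-singular centers. The proof
in \cite{Gu} makes five reductions, including finite extensions of the
base, and applies the nilpotence theorem in a category of relative
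motives.

The shortest earlier route we know goes through zero-cycles on $X$. By
Kimura's nilpotence theorem one gets $CH_0(S)=\QQ$ over a universal
domain, \cite{Kimura}, \cite{GP}. This passes from the generic fiber to a
general closed fiber, \cite[\S 2]{Vial2}. The moving lemma then shows
that $CH_0(X')$ is supported on a curve, \cite[\S 1]{Vial1}, and
birational invariance of $CH_0$ gives the same for $X$. Finally, one
decomposes the diagonal of $X$ and lets it act on $A^2(X)$,
\cite[Theorem 1]{BS}, \cite[\S 3]{GG}.

The proof below rests on a different intermediate statement:
  \begin{equation}
  \label{star}
  \begin{array}{c}
  \hbox{\it there is a non-empty open subset $U\subset X'$ such that} \\
  CH^2(U_L)=0\ \hbox{\it for every field extension $L$ of $k$.}
  \end{array}
  \end{equation}
It follows from the projection formula and the vanishing of $CH^4$ of a
threefold. It passes from $X'$ to $X$ simply by shrinking $U$, and on $X$
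it implies representability by localization. So we need no relative
motives, no covers of $X'$, no universal domain, no Chow groups of closed
fibers, no birational invariance theorem and no decomposition of the
diagonal of $X$. The nilpotence theorem is replaced by a recursion for
determinants.

The individual techniques are not new. Treating a diagonal as a rational
point over a function field is the idea of Bloch, \cite{Bloch}, and of
Bloch and Srinivas, \cite{BS}. Picard varieties of resolved divisors
serve the same purpose in \cite{BS} and \cite{Gu} as they do here. The
three statements of Section \ref{prelim} are known, and we prove them so
that the argument depends only on standard facts. Our contribution is the
passage through (\ref{star}), which occupies Section \ref{proofmain}.

\section{\it Preliminary results}
\label{prelim}

Besides the intersection calculus of \cite{Ful}, we use the following
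facts.

\begin{itemize}
\item[(a)] For $Z$ closed in $W$, the sequence
$CH_j(Z)\to CH_j(W)\to CH_j(W-Z)\to 0$ is exact, \cite[1.8]{Ful}. As our
coefficients are rational, push-forward along a proper surjective
morphism is surjective.

\item[(b)] If $W\to B$ is a morphism of varieties with $B$ integral, a
cycle class vanishing on the generic fiber vanishes over a non-empty open
subset of $B$. For a variety $W$ over a field $F$, the map
$CH^i(W)\to CH^i(W_{\bar F})$ is injective. See
\cite[Appendix to Lecture 1]{Bloch}.

\item[(c)] The $l$-adic cohomology of a non-singular projective surface
$S$ over an algebraically closed field satisfies Poincar\'e duality and
the trace formula, \cite[\S 1]{Kleiman1}: if $\Delta$ is the class of the
diagonal and $\gamma\in CH^2(S\times S)$, then
  $$
  \chi(\gamma):=\deg(\gamma\cdot\Delta)=
  \sum_i(-1)^i\,\tr\bigl(\gamma_*\mid H^i_{et}(S,\QQ_l)\bigr)\; .
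  $$

\item[(d)] An integral projective surface over $k$ has a projective
resolution of singularities, \cite{Lipman}.

\item[(e)] The algebraically trivial line bundles on a non-singular
projective variety $T$ over $k$ are the $k$-points of an abelian variety
$P$, and are the fibers of a Poincar\'e bundle on $P\times T$,
\cite{Kleiman2}. Every abelian variety over $k$ is a quotient of the
Jacobian of a connected non-singular projective curve,
\cite[Theorem 10.1]{Milne}.
\end{itemize}

We first write the definition of finite-dimensionality in terms of
cycles. Let $S$ be as in (c), and let $\pi\in CH^2(S\times S)$ be a
projector. Denote the coordinates on $S^n\times S^n$ by
$x_1,\dots,x_n,y_1,\dots,y_n$, and let $\pi(x_i,y_j)$ be the pull-back of
$\pi$ under the projection to the two indicated factors. For $n\geq 1$
and $\epsilon=\pm 1$ put
  $$
  \Phi_n^{\epsilon}(\pi)=\sum_{\sigma\in\sgr_n}\epsilon^{|\sigma|}
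  \prod_{i=1}^n\pi(x_i,y_{\sigma(i)})\in CH^{2n}(S^n\times S^n)\; ,
  $$
where $|\sigma|$ is the parity of $\sigma$. For $\epsilon=-1$ this is the
determinant of the matrix $(\pi(x_i,y_j))$, and for $\epsilon=1$ it is
the permanent. After division by $n!$, these are the projectors defining
$\wedge^n(S,\pi)$ and $\Sym^n(S,\pi)$ respectively. Call $\pi$ {\it even}
if one of the determinants vanishes, and {\it odd} if one of the
permanents does. By definition, \cite{Kimura}, the motive $M(S)$ is
finite-dimensional if $\Delta=\pi_++\pi_-$ for orthogonal projectors with
$\pi_+$ even and $\pi_-$ odd. If $\Delta$ is even then so is every
projector $\pi$, because
$\Phi_n^{\epsilon}(\pi)=\pi^{\otimes n}\circ\Phi_n^{\epsilon}(\Delta)$.

The next lemma belongs to the theory of Kimura and O'Sullivan, see
\cite[\S 9.1]{AK}. Its proof is the usual partial trace of a symmetrizer,
compare \cite[\S 7.2]{AK}, also familiar as the ``integrating out'' lemma
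for determinantal kernels.

\begin{lemma}
\label{sign}
Let $\pi\neq 0$ be a projector. If $\pi$ is even then $\chi(\pi)>0$, and
if $\pi$ is odd then $\chi(\pi)<0$.
\end{lemma}

\begin{proof}
Let $\tau:CH^*(S^{n+1}\times S^{n+1})\to CH^*(S^n\times S^n)$ be the
restriction to the locus $x_{n+1}=y_{n+1}=s$, followed by the
push-forward which forgets $s$. This push-forward takes $\pi(s,s)$ to
$\chi(\pi)$. It takes $\pi(x_i,s)\,\pi(s,y_j)$ to $\pi(x_i,y_j)$, because
$\pi\circ\pi=\pi$.

Each element of $\sgr_{n+1}$ can be written uniquely either as $\sigma$
or as $\sigma\circ(i,n+1)$, with $\sigma\in\sgr_n$ and $1\leq i\leq n$.
By the projection formula, $\tau$ takes the corresponding term of
$\Phi_{n+1}^{\epsilon}(\pi)$ to the $\sigma$-term of
$\Phi_n^{\epsilon}(\pi)$, multiplied by $\chi(\pi)$ in the first case and
by $\epsilon$ in the second. Hence
  $$
  \tau\bigl(\Phi_{n+1}^{\epsilon}(\pi)\bigr)=
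  (\chi(\pi)+\epsilon n)\,\Phi_n^{\epsilon}(\pi)\; .
  $$
Take $\epsilon=-1$ in the even case and $\epsilon=1$ in the odd case.
Since $\Phi_1^{\epsilon}(\pi)=\pi\neq 0$, there is $n\geq 1$ with
$\Phi_n^{\epsilon}(\pi)\neq 0$ and $\Phi_{n+1}^{\epsilon}(\pi)=0$. Then
$\chi(\pi)=-\epsilon n$.
\end{proof}

The hypotheses (i)--(iii) enter only through the following case of
Bloch's conjecture, due in substance to \cite{Kimura} and \cite{GP}. The
projectors in its proof are the standard ones, used also in \cite{Gu}.

\begin{proposition}
\label{surface}
Let $S$ be a connected non-singular projective surface over an
algebraically closed field, satisfying (i)--(iii). Then, for every
extension $L$ of that field, a class of degree zero in $CH^2(S_L)$ is
zero.
\end{proposition}

\begin{proof}
By (ii) and Poincar\'e duality, $S$ has no cohomology in odd degrees.
Write $\Delta=\pi_++\pi_-$ using (i). By (c), the number $\chi(\pi_-)$ is
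the rank of $\pi_-$ on cohomology, so it is non-negative. Lemma
\ref{sign} gives $\pi_-=0$. Thus $\Delta$ is even, and so is every
projector on $S$.

By (iii) there are divisor classes $a_1,\dots,a_r$ giving a basis of
$H^2_{et}(S,\QQ_l(1))$. Their intersection matrix is rational, and it is
invertible by Poincar\'e duality. Let $a_1',\dots,a_r'\in CH^1(S)$ be the
dual basis of their span. Choose a closed point $o\in S$ and put
$a_0=a'_{r+1}=[S]$ and $a'_0=a_{r+1}=[o]$. Then
$\deg(a_i\cdot a_j')=\delta_{ij}$ for $0\leq i,j\leq r+1$, where $\deg$
is zero on classes of positive dimension. So the $a_i\times a_i'$ are
pairwise orthogonal projectors, each with $\chi=1$. As
$\chi(\Delta)=r+2$, the difference
  $$
  \pi=\Delta-\sum_{i=0}^{r+1}a_i\times a_i'
  $$
is an even projector with $\chi(\pi)=0$. By Lemma \ref{sign}, $\pi=0$.
Extending scalars to $L$, we get for any $\alpha\in CH^2(S_L)$
  \[
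  \alpha=\Delta_*(\alpha)=\sum_i\deg(\alpha\cdot a_i)\,a_i'=
  \deg(\alpha)\,[o]\; . \qedhere
  \]
\end{proof}

We also need the classical representability of $A^1$, for varieties with
several components.

\begin{lemma}
\label{picard}
Let $T$ be a finite disjoint union of non-singular projective varieties
over $k$. There are a connected non-singular projective curve $Y$ and a
class $\lambda\in CH^1(Y\times T)$ with $\lambda_*A^1(Y)=A^1(T)$.
\end{lemma}

\begin{proof}
Let $P$ be the product of the Picard varieties of the components of $T$.
Then $A^1(T)=P(k)\otimes\QQ$, and the Poincar\'e bundles give a line
bundle on $P\times T$. By (e), choose a surjection $u:J(Y)\to P$ from the
Jacobian of a curve $Y$, and a point $y_0\in Y(k)$. Pull the line bundle
back to $Y\times T$ along $y\mapsto u(y-y_0)$, and let $\lambda$ be its
first Chern class. Then $\lambda_*(y-y_0)=u(y-y_0)$ for all $y\in Y(k)$,
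so $\lambda_*$ coincides on $A^1(Y)$ with the surjection $u\otimes\QQ$.
\end{proof}

\section{\it The proof of Theorem \ref{main}}
\label{proofmain}

The first step establishes (\ref{star}) and concerns only $X'$. The
second concerns only $X$ and makes no use of the fibration.

\bigskip

\noindent {\it Step 1. An open subset with trivial $CH^2$}

\medskip

Since $f$ is proper with smooth generic fiber, it is smooth over a
non-empty non-singular open subset $B\subset C$. Then $V=f^{-1}(B)$ is a
non-singular threefold, and the two projections
  $$
  p,q:V\times_BV\lra V
  $$
are smooth and proper. Let $\delta\in CH^2(V\times_BV)$ be the class of
the diagonal. Choose a closed point of $V_{\eta}$, of degree $d$ over
$K$, let $E$ be its closure in $V$, and put
$e=\frac{1}{d}[E]\in CH^2(V)$.

The generic fiber of $q$ is the surface $V_{\eta}\otimes_KF$, where
$F=k(V)$. Both $\delta$ and $p^*e$ restrict to zero-cycles of degree one
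on it. Over $\bar F\supset\bar K$ this surface becomes $S_{\bar F}$, where
the two classes agree by Proposition \ref{surface}. By (b) they agree
over $F$, and there is a non-empty open subset $U\subset V$ such that
  \begin{equation}
  \label{diag}
  \delta=p^*e\quad\hbox{in}\quad CH^2(V\times_BU)\; .
  \end{equation}

Now restrict $p$ and $q$ to $V\times_BU$; the morphism
$q:V\times_BU\to U$ is still proper. Extend scalars from $k$ to any field
$L$. For every $\beta\in CH^2(V_L)$, the projection formula for the
diagonal embedding and (\ref{diag}) give
  $$
  \beta|_{U_L}=q_*(\delta\cdot p^*\beta)=q_*p^*(e\cdot\beta)=0\; ,
  $$
because $e\cdot\beta$ lies in $CH^4(V_L)$ and $\dim V_L=3$. The
restriction map $CH^2(V_L)\to CH^2(U_L)$ is surjective by (a), so
$CH^2(U_L)=0$. This proves (\ref{star}).

\bigskip

\noindent {\it Step 2. The boundary}

\medskip

By (a), the vanishing in (\ref{star}) persists when $U$ is made smaller.
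As $X$ and $X'$ are birational, we may therefore regard $U$ as an open
subset of $X$. Removing a hypersurface section which contains $X-U$, we
may also assume that $Z=X-U$ has pure dimension two. Let $T$ be the
disjoint union of resolutions of the irreducible components of $Z$, given
by (d), and let $g:T\to X$ be the natural morphism. We claim that
  \begin{equation}
  \label{cover}
  A^2(X)\subset g_*A^1(T)\; .
  \end{equation}

Consider a generator $w_*(\alpha)$ of $A^2(X)$, with
$w\in CH^2(\Gamma\times X)$ and $\alpha\in A^1(\Gamma)$. By (\ref{star})
for $L=k(\Gamma)$ and by (b), the class $w$ vanishes on
$(\Gamma-\Sigma)\times U$ for some finite set $\Sigma$ of closed points.
The complement of this open set in $\Gamma\times X$ is the image of the
projective scheme $(\Gamma\times T)\sqcup(\Sigma\times X)$. So (a) gives
  $$
  w=(\id\times g)_*(w')+\sum_{c\in\Sigma}[c]\times h_c
  $$
with $w'\in CH^1(\Gamma\times T)$ and $h_c\in CH^1(X)$. Each
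$[c]\times h_c$ annihilates $\alpha$, since
$[c]\cdot\alpha\in CH^2(\Gamma)=0$. By the projection formula,
$w_*(\alpha)=g_*(w'_*(\alpha))$, and $w'_*(\alpha)$ lies in $A^1(T)$.
This proves (\ref{cover}).

Take $Y$ and $\lambda$ as in Lemma \ref{picard}, and put
$z=(\id\times g)_*(\lambda)\in CH^2(Y\times X)$. Then
  $$
  A^2(X)\subset g_*A^1(T)=g_*\lambda_*A^1(Y)=z_*A^1(Y)\subset A^2(X)\; ,
  $$
and Theorem \ref{main} is proved. \qed

\begin{remark}
\label{conn}
{\rm The theorem also holds when $S$ has several connected components
$S_1,\dots,S_m$. In the proof of Proposition \ref{surface}, choose a point
$o_j$ on each $S_j$, and use the $2m$ projectors $[S_j]\times[o_j]$ and
$[o_j]\times[S_j]$ in place of $[S]\times[o]$ and $[o]\times[S]$. Since
now $\chi(\Delta)=r+2m$, the same argument gives the conclusion of the
proposition for each $S_j$. In Step 1, replace $B$ by the finite \'etale
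cover which appears in the Stein factorization of $V\to B$. This leaves
$V$ unchanged, and the geometric generic fiber becomes one of the $S_j$.}
\end{remark}

\end{document}
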